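# Causal Bouncing Universe with Ordinary Radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bounce can remove the initial singularity, but a prescribed equation of state cannot tell whether the bounce survives a perturbation. We derive the exotic radiation and quintom bounces from a covariant action for gravity, an ordinary fluid and a unit timelike vector. The perturbations have no ghost and no gradient instability. The full nonlinear equations are well posed, and in an explicit range of the coupling no signal travels faster than light on any solution. On every closed three-manifold, slowly varying data with arbitrarily large shear and density contrast bounce. With radiation and a positive cosmological constant, these universes are causally geodesically complete and nonlinearly stable, without any symmetry.

## 1. Introduction

In a bouncing cosmology the present expansion follows an earlier contraction, and the scale factor never vanishes. In a flat universe this requires the total source to violate the null energy condition for some time. Cai *et al.* [1] obtained such a bounce from a phenomenological equation of state for quintom matter. Swastik, Suresh and Maity [2] extended it to the family

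$$\omega=-1+\frac m3\Big[1-r-\frac s{t^2}\Big],\qquad a\propto\Big[t^2+\frac s{1-r}\Big]^{\frac1{m(1-r)}},\tag{1}$$

with $r<1$ and $s>0$. Here $m=3$ is quintom matter and $m=4$ is exotic radiation. The value $m\approx3.42$ was interpolated for their coexistence. Equation (1) is an ansatz for an exactly isotropic universe and gives no dynamics for perturbations.

The same scale factors occur in loop quantum cosmology [3], and several actions reproduce them. The mimetic action [4] belongs to a class with ghost or gradient instabilities [5]. The cuscuton bounce [6], including its exact loop version by Afshordi and Giesel [7], has an instantaneous constraint. Casalino, Sebastiani and Zerbini [8] obtained these backgrounds from a function of the expansion of an aether, with no other kinetic term.

Stability and causality have been studied mainly at linear order. Complete bounces in Horndeski theory are unstable under mild assumptions [9], while stable ones exist beyond Horndeski [10]. Superluminal modes can appear near a healthy solution [11] or when matter is added [12]. Recent models avoid them along a chosen solution with an extra scalar, in DHOST theory [13] and in generalized Proca theory [14]. Nonlinear evolution through a bounce has been studied numerically, with one inhomogeneous direction [15].

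The aim of this paper is a ghost-free bounce that is causal on *all* solutions of its theory and persists *without symmetry*. We know of no published model with these properties. We add a Maxwell term to the actions of Refs. 7 and 8 and keep the theory away from its degenerate limit. The background solutions are essentially those of Refs. 7 and 8. The main new statements are Results 3–5.

We first give the action and recover Eq. (1), together with the coexistence and anisotropic cases. We then treat linear perturbations, the initial value problem and inhomogeneous universes. The last section discusses the scope of the results.

## 2. Bouncing Solution with Aether

We set $8\pi G=1$ and take the speed of light to be one. Consider an aether $u_\mu$ [16], an auxiliary scalar $\phi$ and a multiplier $\lambda$, with

$$S=\int\! d^4x\sqrt{-g}\Big[\frac R2-\frac\beta4F_{\mu\nu}F^{\mu\nu}+u^\mu\partial_\mu\phi-V(\phi)-\frac\lambda2(u^\mu u_\mu+1)\Big]+S_m,\tag{2}$$

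where $F_{\mu\nu}=\partial_\mu u_\nu-\partial_\nu u_\mu$. A coupling of a scalar to the aether expansion was studied in Ref. 17.

The matter is a minimally coupled barotropic fluid with $\rho>0$, $0\le p\le\rho$ and $0<c_s^2=dp/d\rho\le1$. Its stress tensor $T_{\mu\nu}$ includes a term $-\Lambda g_{\mu\nu}$. We assume throughout that

$$0<\beta<2,\qquad V''<3/2 .$$

Write $\theta=\nabla_\mu u^\mu$, and let a dot denote $u^\mu\partial_\mu$. The field equations are

$$\mathcal E_\mu\equiv\beta\nabla^\nu F_{\nu\mu}+\partial_\mu\phi-\lambda u_\mu=0,\qquad\theta=-V',\qquad u^\mu u_\mu=-1,\tag{3}$$

and $G_{\mu\nu}=T_{\mu\nu}+\mathcal T_{\mu\nu}$, where

$$\mathcal T_{\mu\nu}=\beta T^F_{\mu\nu}+\lambda u_\mu u_\nu-2u_{(\mu}\partial_{\nu)}\phi+(\dot\phi-V)g_{\mu\nu}\tag{4}$$

and $T^F$ is the Maxwell stress tensor of $F$. Equivalently,

$$R_{\mu\nu}=\mathcal R_{\mu\nu}\equiv S_{\mu\nu}-2u_{(\mu}\partial_{\nu)}\phi+\lambda\big(u_\mu u_\nu+\tfrac12g_{\mu\nu}\big),\tag{5}$$

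with $S_{\mu\nu}=T_{\mu\nu}-\frac12Tg_{\mu\nu}+\beta T^F_{\mu\nu}+Vg_{\mu\nu}$. We define

$$\epsilon=\frac3{3-2V''}>0,\qquad\kappa=\frac{2(2\beta-1-\beta V'')}{2-\beta},\qquad1+\kappa=\frac{3\beta}{(2-\beta)\epsilon}.\tag{6}$$

For the bounce we choose constants $0<\gamma<1$ and $\rho_c>\Lambda\ge0$, put $12H_*^2=\gamma\rho_c$, and take

$$\phi=\frac{4H_*}\gamma\Big(\psi-\frac\gamma2\sin2\psi\Big),\qquad V=3H_*^2\sin^22\psi-\rho_c\sin^2\psi .\tag{7}$$

The case $\gamma=1$, $\beta=0$ is the cuscuton of Ref. 7. For $\gamma<1$ the map $\psi\mapsto\phi$ is a diffeomorphism of the real line, so $V$ is smooth and periodic. Differentiation gives

$$\theta=-V'=3H_*\sin2\psi,\qquad\epsilon=1-\gamma\cos2\psi,\qquad\tfrac13V'^2-V=\rho_c\sin^2\psi .\tag{8}$$

In particular $V''<3/2$ everywhere.

### 2.1. *Bouncing solution with exotic radiation*

Consider a Bianchi I metric with mean Hubble rate $H$ and shear $\sigma^2=\sigma^i{}_j\sigma^j{}_i$. Let the aether and the fluid be normal to the slices. Then $F=0$ and $\lambda=-\dot\phi$, so Eq. (4) describes a perfect fluid of density $V$ and pressure $\dot\phi-V$. With $\varrho=\rho+\sigma^2/2$, the Einstein equations are

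$$3H^2=\Lambda+\varrho+V,\qquad2\dot H=-(\rho+p+\sigma^2+\dot\phi),\qquad\dot\sigma^i{}_j=-3H\sigma^i{}_j .\tag{9}$$

Since $3H=-V'$, the second equation gives $\dot\phi=-\epsilon(\rho+p+\sigma^2)$. For the potential (7),

$$H=H_*\sin2\psi,\qquad\rho_c\sin^2\psi=\Lambda+\varrho,\qquad\dot\psi=-\frac\gamma{4H_*}(\rho+p+\sigma^2).\tag{10}$$

All these quantities are bounded, so the solution exists for all time. Since $\varrho\le\rho+p+\sigma^2\le2\varrho$, the angle $\psi$ decreases strictly from $\pi-\psi_\infty$ to $\psi_\infty$, where $\rho_c\sin^2\psi_\infty=\Lambda$ and $0\le\psi_\infty<\pi/2$. There is exactly one bounce, at $\psi=\pi/2$.

We set $\Lambda=0$ until Sec. 2.4. In terms of $y=\cot\psi$,

$$\dot y=MH_*,\qquad M=\frac{3(\rho+p+\sigma^2)}\varrho,\qquad H=\frac{2H_*y}{1+y^2},\qquad\omega\equiv-1-\frac{2\dot H}{3H^2}=-1+\frac M3\Big(1-\frac1{y^2}\Big).\tag{11}$$

For any constant $M>0$ we have $y=MH_*t$. This is Eq. (1) with $M=m(1-r)$ and $s=1/[m^2(1-r)H_*^2]$. Every member of the family (1) is therefore a background of the action (2). The members with $3<m(1-r)\le6$ satisfy our assumptions on the fluid. In particular, exotic radiation with $r=0$ is ordinary radiation, $p=\rho/3$, together with the aether.

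### 2.2. *Bouncing solutions for equilibrium and anisotropic cases*

Tightly coupled dust and radiation form one barotropic fluid, with $\rho=\rho_d+\rho_r$ and $c_s^2=4\rho_r/(9\rho_d+12\rho_r)$. Without shear, Eq. (11) gives

$$M=3+\frac{\rho_r}{\rho_d+\rho_r}.$$

The coexistence parameter is thus determined by the dynamics. It varies with time, and equals $7/2$ at equality.

The isotropic solutions are causally geodesically complete because $a$ has a positive minimum. With shear, put $z=\sigma^2/2\varrho\in[0,1]$, so that $M\ge3(1+z)$. The eigenvalues of the shear are at most $2\sqrt{z\varrho/3}$ in modulus. If $\gamma\ge1/2$, then $2\sqrt{z/\gamma}\le1+2z$. For $y>0$ each directional scale factor therefore obeys

$$-\frac{d\ln a_i}{dy}\le\frac{2(2z+1-\cos\psi)}{3(1+z)\,y}\le\frac{2/3+o(1)}y\qquad(y\to\infty).$$

As $y$ is comparable to $t$, the energy $E$ of a causal geodesic is $O(t^{3/4})$. Its affine length $\int dt/E$ diverges. The past is treated in the same way.

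**Result 1.** *Every solution of Eq. (10) bounces exactly once and has bounded curvature, whatever the shear. For $\Lambda=0$ it is causally geodesically complete if it is isotropic or if $\gamma\ge1/2$.*

### 2.3. *Bouncing solution under linear perturbations*

Here $V$ is any admissible potential and the background is isotropic. In the scalar sector we take the slices orthogonal to $u$, and write

$$N=1+\alpha,\qquad N^i=\partial_i\chi,\qquad h_{ij}=a^2e^{2\zeta}\delta_{ij}.$$

The fluid has the Lagrangian $p(\mu)$ with $\mu=\sqrt{-(\partial\varphi)^2}$, and we put $\delta\varphi=\mu v$.

The terms that contain the mean curvature $K$ are $-K^2/3-\phi K-V$. We replace $-K^2/3$ by $-2b'K/3+b'^2/3$ with an auxiliary field $b'$. We then eliminate $\phi$ at fixed $b=b'+3\phi/2$, which is allowed because $V''<3/2$. The Lagrangian becomes

$$N\sqrt h\Big[\tfrac12\big({}^{(3)}R+\sigma^2\big)-\tfrac23bK+\mathcal F(b)+\tfrac\beta2|D\ln N|^2+p\Big],\tag{12}$$

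where $b=3\phi/2-V'$ and $\mathcal F=V'^2/3-V$. On the background, with $w=\rho+p$,

$$\mathcal F=\rho,\qquad\mathcal F'=2H,\qquad\mathcal F''=\tfrac23(1-\epsilon),\qquad\dot b=-\tfrac32w .$$

Put $q=k/a$, $\vartheta=\partial^2\chi$ and $\Delta=\dot v-3Hc_s^2v-\alpha$. Expanding Eq. (12) and integrating by parts gives

$$\frac{L_2}{a^3}=\frac{\vartheta^2}3+\vartheta\Big(\frac23\delta b+wv\Big)+\frac{1-\epsilon}3\delta b^2-2\delta b(\dot\zeta-H\alpha)+\frac{w\Delta^2}{2c_s^2}-3wv\dot\zeta+q^2\Big(\zeta^2+2\alpha\zeta+\frac\beta2\alpha^2-\frac w2v^2\Big).$$

Eliminating $\vartheta$ and $\delta b$, we obtain

$$\frac{L_2}{a^3}=\frac3\epsilon\Big(\dot\zeta-H\alpha+\frac w2v\Big)^2+\frac{w\Delta^2}{2c_s^2}+q^2\Big(\zeta^2+2\alpha\zeta+\frac\beta2\alpha^2-\frac w2v^2\Big)-3wv\dot\zeta-\frac34w^2v^2 .\tag{13}$$

Let $D_1=3/\epsilon$, $D_2=w/2c_s^2$ and $D_3=\beta q^2/2$. After $\alpha$ is eliminated, the part quadratic in velocities is

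$$\frac{D_1D_2(\dot\zeta-H\dot v)^2+D_3(D_1\dot\zeta^2+D_2\dot v^2)}{D_1H^2+D_2+D_3}.\tag{14}$$

This is positive definite for every $k\ne0$, and the denominator never vanishes.

For large $q$ we have $\alpha\simeq-2\zeta/\beta$. The leading terms are then $D_1(\dot\zeta^2-c_\phi^2q^2\zeta^2)+D_2(\dot v^2-c_s^2q^2v^2)$, with

$$c_\phi^2=\frac{(2-\beta)\epsilon}{3\beta}=\frac1{1+\kappa}.\tag{15}$$

The positive gradient term comes from the electric part of $F$. A similar term evades the Horndeski obstruction in Ref. 14.

In the vector sector, $u^0=N^{-1}(1+h^{ij}u_iu_j)^{1/2}$. The transverse part of $u_i$ therefore decouples, with Lagrangian

$$\tfrac a2\big[\beta(\dot u_i^2-q^2u_i^2)-\epsilon w\,u_i^2\big].$$

The tensor modes and the fluid vorticity obey the same equations as in general relativity.

**Result 2.** *At no time and at no wavenumber is there a ghost. The squared speeds are $1$ for tensors, $1$ for vectors, and $c_\phi^2>0$ and $c_s^2$ for scalars. The sound speed of the fluid is unchanged.*

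### 2.4. *Bouncing solution and the initial value problem*

We now drop all symmetry and work on $\mathbb R\times\Sigma$, where $\Sigma$ is a closed three-manifold. The symbol $\partial$ denotes the connection of a fixed metric $-dt^2+\hat h$. Commuting its derivatives produces only lower order terms.

A system $\partial_tU=A^i\partial_iU+B$, with coefficients smooth in $(t,x,U)$, is called symmetrizable if there is a positive definite matrix whose product with $A^i\xi_i$ is symmetric. This matrix must be smooth in $(t,x,U)$ and in $\xi\ne0$, and homogeneous of degree zero in $\xi$. We use three facts about such systems.

- **(A)** Smooth data have a unique smooth local solution, which depends continuously on the data in high Sobolev norms. It continues while it is bounded in $C^1$ and stays in a compact subset of the domain of the coefficients [18, 19].
- **(B)** For a linear system with source $J$, one has $\|U(t)\|\le Ce^{C(t-T)}\|U(T)\|+C\int_T^te^{C(t-t')}\|J\|\,dt'$ in $L^2$. The constant depends only on the Lipschitz bounds of $A^i$ and of the symmetrizer, on the positivity of the latter, and on the supremum of the zeroth order coefficient [19].
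- **(C)** Influence spreads only within the propagation cones [20].

*The multiplier.* Put $C_1=u^\mu u_\mu+1$. The Ricci identity gives, for arbitrary fields,

$$\tfrac12\Box C_1=\nabla_\mu u_\nu\nabla^\mu u^\nu+u^\mu\nabla^\nu F_{\nu\mu}+\dot\theta+R_{\mu\nu}u^\mu u^\nu .\tag{16}$$

On a solution the last three terms are $-(\lambda+\dot\phi)/\beta$, $-V''\dot\phi$ and $S_{\mu\nu}u^\mu u^\nu+2\dot\phi+\lambda/2$. Hence

$$\lambda=\kappa\dot\phi+Q,\qquad Q=\frac{2\beta}{2-\beta}\big(\nabla_\mu u_\nu\nabla^\mu u^\nu+S_{\mu\nu}u^\mu u^\nu\big).\tag{17}$$

From now on Eq. (17) defines $\lambda$.

*The reduced equations.* We use a generalized wave gauge. Let $\Gamma^\mu$ be the trace of the difference between the connection of $g$ and the fixed one. Let $\mathcal H^\mu(t,x,g,u)$ be any prescribed smooth function, and define

$$\mathcal G^\mu=\Gamma^\mu+2\phi u^\mu-\mathcal H^\mu,\qquad C_2=g^{\mu\nu}\partial_\mu u_\nu+V'-2\phi-\mathcal H^\mu u_\mu .\tag{18}$$

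Then $\theta+V'=C_2-u_\mu\mathcal G^\mu+2\phi C_1$. The reduced system consists of the Euler equations for the fluid variables $f$, together with

$$R_{\mu\nu}-\nabla_{(\mu}\mathcal G_{\nu)}=\mathcal R_{\mu\nu},\qquad\mathcal E_\mu+\beta\partial_\mu C_2=0,\qquad\Box\phi=\nabla_\mu(\lambda u^\mu).\tag{19}$$

The term $2\phi u^\mu$ in the gauge cancels $u_{(\mu}\partial_{\nu)}\phi$ in Eq. (5). Using Eq. (6), the first two equations become

$$g^{\alpha\rho}\partial_\alpha\partial_\rho g_{\mu\nu}=-\kappa\dot\phi\,(2u_\mu u_\nu+g_{\mu\nu})+\dots,$$

$$\beta g^{\alpha\rho}\partial_\alpha\partial_\rho u_\mu=\kappa\big[(1-\tfrac\beta2)\partial_\mu\phi+u_\mu\dot\phi\big]+\dots .$$

With $\Psi=(g_{\mu\nu},u_\mu)$, the omitted terms depend only on $\Psi,\partial\Psi,\phi,f$ and the point. Thus Eq. (19) has the form

$$g^{\mu\nu}\partial_\mu\partial_\nu\Psi=\kappa Z^\mu(\Psi)\partial_\mu\phi+\dots,\qquad\tilde g^{\mu\nu}\partial_\mu\partial_\nu\phi=\mathcal N,\qquad\tilde g^{\mu\nu}=g^{\mu\nu}-\kappa u^\mu u^\nu .\tag{20}$$

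Here $\mathcal N$ contains at most two derivatives of $\Psi$ and one derivative of $\phi$ and $f$. The metric $\tilde g$ is Lorentzian because $1+\kappa>0$, and its speed in the aether frame is $c_\phi$. We take the slices spacelike for both $g$ and $\tilde g$. The essential point is that the coupling in Eq. (20) is proportional to $\kappa$.

*Hyperbolicity.* We differentiate the $\Psi$ equation and the Euler equations once. We adjoin $\Psi_\alpha=\partial_\alpha\Psi$ and $f_\alpha=\partial_\alpha f$ as unknowns and use them in all lower order terms.

Following Ref. 21, each wave equation for a field $X$ is put in first order form with $P_\mu=\partial_\mu X$. The wave equation becomes an equation for the divergence of $P$, supplemented by

$$u^\mu\partial_\mu X=u^\mu P_\mu,\qquad u^\mu(\partial_\mu P_i-\partial_iP_\mu)=\text{curvature terms of }\partial .$$

The differences $\partial_\mu X-P_\mu$ obey homogeneous transport equations along $u$. The differences $\partial_\alpha\Psi-\Psi_\alpha$ and $\partial_\alpha f-f_\alpha$ obey a homogeneous linear system of wave and symmetric hyperbolic equations. All of them vanish if they do so initially, so the first order system is equivalent to Eq. (19).

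For a covector $\xi$, each $P$ block has two simple roots on the relevant null cone, with $P\propto\xi$. It also has the double root $u\cdot\xi=0$, with a two-dimensional eigenspace. These roots never meet, so the block is smoothly diagonalizable. The Euler blocks are symmetric hyperbolic.

The only principal coupling between blocks is

$$\xi^\nu P'_{\alpha\nu}=\kappa(Z\cdot\xi)P_\alpha ,$$

where $P'_{\alpha\nu}$ stands for $\partial_\nu\Psi_\alpha$ and $P_\alpha$ for $\partial_\alpha\phi$. Each eigenvector $P$ of the $\phi$ block extends to an eigenvector of the whole system by

$$P'_{\alpha\nu}=\frac{\kappa\,Z\cdot\xi}{g(\xi,\xi)}P_\alpha\xi_\nu\quad\text{if }u\cdot\xi=0,\qquad P'_{\alpha\nu}=\frac{Z\cdot\xi}{(u\cdot\xi)^2}P_\alpha\xi_\nu\quad\text{if }\tilde g(\xi,\xi)=0 .\tag{21}$$

In the second case we used $g(\xi,\xi)=\kappa(u\cdot\xi)^2$. Neither denominator vanishes, even where $\kappa=0$ and the two cones coincide. Equation (21) therefore gives a smooth similarity transformation that removes the coupling. The system is symmetrizable.

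*Constraints.* The divergence of the second equation in (19), combined with the third, gives $\Box C_2=0$. Direct differentiation of Eq. (4) gives

$$\nabla^\mu\mathcal T_{\mu\nu}=F_\nu{}^\mu\mathcal E_\mu-u_\nu\nabla^\mu\mathcal E_\mu-(\theta+V')\partial_\nu\phi+\tfrac\lambda2\partial_\nu C_1 .\tag{22}$$

By the Bianchi identity, $\Box\mathcal G_\nu$ is then linear and homogeneous in $C_1,C_2,\mathcal G$ and their first derivatives. The same holds for $\Box C_1$, because Eq. (17) cancels all the other terms in Eq. (16). So these three quantities vanish if their Cauchy data vanish.

We call initial data *admissible* if they satisfy $C_1=\partial_tC_1=0$, $\theta=-V'$, $\mathcal E^0=0$ and the Einstein constraints. Every solution induces such data. We arrange $\mathcal G=0$ initially by choosing the time derivatives of the lapse and shift. Then $C_2=0$ initially, $\mathcal E^0=0$ gives $\partial_tC_2=0$, and the Einstein constraints give $\partial_t\mathcal G=0$ as usual. Hence the reduced solution solves Eqs. (3) and (5).

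Conversely, any solution is brought locally to the gauge $\mathcal G=0$ by solving a semilinear wave equation for the coordinates. This gives uniqueness up to diffeomorphisms.

*Causality.* The characteristics are the light cone, the cone of $\tilde g$, the sound cone, and the flow lines of the aether and the fluid. None lies outside the light cone if $\kappa\ge0$. Fact (C), applied to the difference of two solutions, then confines all influence to the light cone.

On the other hand, an isotropic solution of Eq. (9) has $2\dot H=(\epsilon-1)(\rho+p)$. A bounce needs $\epsilon>1$ at some time. By Eq. (15), it is then superluminal if $\beta\le1/2$.

**Result 3.** *The initial value problem of the action (2) is locally well posed for all admissible data. If $V''\le2-1/\beta$, no signal exceeds the speed of light on any solution. For the potential (7) this condition reads*

$$\beta\ge\frac{2(1+\gamma)}{4+\gamma},$$

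*which holds for all $\gamma$ when $\beta\ge4/5$. Some potential gives a causal flat isotropic bounce if and only if $\beta>1/2$.*

### 2.5. *Bouncing solutions without symmetry*

We return to the potential (7). On $\Sigma$ choose any smooth metric $\hat h$, any symmetric trace-free $\sigma^i{}_j$ and any function $\psi_0$ with values in $(0,\pi)$, subject only to

$$\rho_0\equiv\rho_c\sin^2\psi_0-\Lambda-\sigma^2/2>0 .$$

For a length $L\ge1$, take the data

$$h=L^2\hat h,\qquad K^i{}_j=\sigma^i{}_j+H_*\sin2\psi_0\,\delta^i_j,\qquad\psi=\psi_0,\qquad u=n,\qquad F=0,\tag{23}$$

where $n$ is the unit normal.

The equation $\mathcal E^0=0$ says $\lambda=-\dot\phi$, which fixes $\dot\phi$ through Eq. (17). The Einstein constraints require a fluid energy density $\rho_0+O(L^{-2})$ and a momentum density of norm $O(L^{-1})$. For large $L$ the inverse function theorem provides such a fluid, since $\rho+p>0$. The data are then admissible.

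At each point $x$, let a bar denote the solution of Eq. (10) with the data at $x$. Put $H_\infty=H_*\sin2\psi_\infty$. For $t\ge0$ we choose the gauge function

$$\mathcal H^\mu=2\bar\phi\,u^\mu+3\big[\bar H+H_\infty(N-1)\big]n^\mu+3H_\infty N^i\delta^\mu_i .\tag{24}$$

Damping terms of this kind were used by Ringström [22]. For homogeneous fields,

$$\Gamma^\mu=(K-N^{-2}\partial_tN)\,n^\mu-N^{-2}\partial_tN^i\,\delta^\mu_i .$$

So each barred solution, with $N=1$ and $N^i=0$, satisfies $\mathcal G=0$.

Let $\delta=e^{-H_\infty t}/L$. We multiply tensor components by $\delta$ for each lower spatial index and divide by $\delta$ for each upper one. We use $\ln(e^{4H_\infty t}\rho)$ as the density variable. Every spatial derivative now carries a factor $\delta$, and the first order system becomes

$$\partial_tU=\delta A^i\partial_iU+B(t,x,U,\delta).\tag{25}$$

Here $B$ is smooth down to $\delta=0$, and the symmetrizer does not depend on $\delta$. At $\delta=0$ this is the system for homogeneous fields at each $x$, and it is solved by $\bar U(t,x)$. The difference $W=U-\bar U$ obeys

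$$\partial_tW=\delta A^i\partial_iW+\mathcal B(t,x)W+O(W^2)+O(\delta),\tag{26}$$

with $\mathcal B=\partial_UB(t,x,\bar U,0)$. Initially $W=O(1/L)$ in every Sobolev norm. By (A), with $1/L$ treated as an additional constant unknown, the solution exists on any given interval $[0,T]$ for large $L$. Moreover $W\to0$ there as $L\to\infty$.

The action is invariant under $(u,\psi)\to(-u,\pi-\psi)$, so the same holds on $[-T,0]$. The two parts join smoothly by local uniqueness.

Choose $T$ so that $\bar\psi(-T,x)>\pi/2>\bar\psi(T,x)$ for all $x$. Since $\phi$ and $\partial\phi$ are components of $U$, the angle $\psi$ decreases strictly along every aether line and crosses $\pi/2$. The relation $\theta=3H_*\sin2\psi$ is exact.

**Result 4.** *For every sufficiently large $T$ there is an $L_0$ such that the data (23) with $L\ge L_0$ have a smooth solution for $|t|\le T$. Along every aether line the expansion changes sign exactly once, from negative to positive.*

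### 2.6. *Bouncing solutions for all time*

Now let $p=\rho/3$ and $\Lambda>0$. We rescale lengths so that $H_\infty=1$, and hence $\delta\le e^{-t}$.

We have $\bar\rho\propto\bar a^{-4}$ and $\bar\sigma\propto\bar a^{-3}$, and at late times $\bar H$ is a smooth function of $\bar\varrho$. Therefore $\bar U$ and all its derivatives are bounded for $t\ge0$. Also $\partial_t\bar U=O(e^{-3t})$, while $\bar H-1$ and $\bar\phi-\phi_\infty$ are $O(e^{-4t})$ together with their derivatives. Here $\phi_\infty=\phi(\psi_\infty)$.

We combine pointwise decay with a weak bound on high derivatives, as is done near singularities in Ref. 23. Suppose that

$$\|W\|_{C^1}\le\eta\quad\text{on }[T,T'),\tag{27}$$

where $\eta$ is small and $e^{-T}\le\eta$. No constant below depends on $T$, $T'$ or $L$.

*Pointwise decay.* In rescaled components put

$$Y=(N-1,\ N^i,\ \sigma^i{}_j,\ u_i,\ \partial_tu_i).$$

By Eq. (27), $|Y|\le C\eta$, the fluid density is $O(e^{-4t})$, and every term with a spatial derivative is $O(\delta)$. Let $\mathcal O$ denote terms bounded by $C(|Y|^2+e^{-t})$.

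We have $\theta=K+\mathcal O$ and $F=O(|Y|+e^{-t})$. The constraint $\mathcal E^0=0$ gives

$$\lambda=-\dot\phi/(Nu^0)^2+O(\delta),$$

so $\mathcal T_{\mu\nu}n^\mu n^\nu=V+\mathcal O$. By Eq. (8), the Hamiltonian constraint reads $\rho_c\sin^2\psi=\Lambda+\mathcal O$. Since $\sin2\psi_\infty\neq0$, it follows that

$$\phi=\phi_\infty+\mathcal O,\qquad K=3+\mathcal O .$$

In Eq. (17), the two terms of $Q$ cancel up to $O(|Y|+e^{-t})$, because $V(\phi_\infty)+\Lambda=3$. Hence $\dot\phi$ and $\lambda$ are also $O(|Y|+e^{-t})$.

The gauge condition, the trace-free spatial Einstein equation and the spatial aether equation now give

$$\partial_tN=-3(N-1)+\mathcal O,\qquad\partial_tN^i=-2N^i+\mathcal O,$$

$$\partial_t\sigma^i{}_j=-3\sigma^i{}_j+\mathcal O,\qquad(\partial_t+1)(\partial_t+2)u_i=\mathcal O .\tag{28}$$

The linear part has eigenvalues $-1$, $-2$ and $-3$. If $\eta$ is small and $|Y(T)|\le e^{-T/2}$, Gronwall's inequality yields $|Y|\le Ce^{-t/2}$.

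The remaining time derivatives in $U$ are smooth functions of the variables just estimated and of the metric and fluid variables. So $U$ lies within $Ce^{-t/2}$ of a state that describes de Sitter space with a homogeneous test radiation fluid. Such states are stationary in our variables, because the Euler equations for radiation are conformally invariant. They are therefore zeros of $B$ in the limit $t\to\infty$, $\delta\to0$, and Eq. (25) gives

$$\|\partial_tW\|_{C^0}\le Ce^{-t/2}.\tag{29}$$

*High derivatives.* Let $\|\cdot\|_l$ be the Sobolev norm of order $l$, and apply $l$ spatial derivatives to Eq. (26). Each component of $\partial^lW$ satisfies an equation with the same operator $\partial_t-\delta A^i\partial_i-\mathcal B$. The Moser estimates bound its source by

$$C_l\big[(\eta+\delta)\|W\|_l+\|W\|_{l-1}+1\big]\le C_l'\,\eta\|W\|_l+C_{l,\eta}.$$

In the last step we interpolated $\|W\|_{l-1}$ between $\|W\|_l$ and $\|W\|_0$.

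By Eqs. (25) and (27), the coefficients of the operator are uniformly Lipschitz. The constant in (B) is therefore independent of $l$. If $\eta$ is small in terms of $l$ and $\|W(T)\|_l\le1$, Gronwall's inequality gives

$$\|W\|_l+\|\partial_tW\|_{l-1}\le C_{l,\eta}\,e^{C_0t},\tag{30}$$

where $C_0$ does not depend on $l$.

*Continuation.* Fix $l$ so large that interpolation between Eqs. (29) and (30) gives $\|\partial_tW\|_{C^1}\le C_{l,\eta}e^{-t/4}$. Then fix $\eta$. Integration gives

$$\|W(t)\|_{C^1}\le\|W(T)\|_{C^1}+4C_{l,\eta}e^{-T/4}.$$

We choose $T$ so that the last term is below $\eta/4$. By Sec. 2.5, we can then choose $L$ so large that $\|W(T)\|_{C^1}<\eta/4$ and the other conditions at time $T$ hold. This improves Eq. (27) to $\eta/2$. By (A) the solution exists for all $t\ge0$.

Since $U$ is bounded, the curvature is bounded. For $t\ge T$ the angle $\psi$ stays near $\psi_\infty$, so $\theta>0$.

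*Geodesics.* For $t\ge T$, the tensor $K_{ij}$ is positive definite and $|D\ln N|=O(e^{-t})$. The energy $E=-n_\mu p^\mu$ of a causal geodesic therefore satisfies

$$\frac{dE}{dt}=-N\Big(\frac{K_{ij}p^ip^j}E+p^iD_i\ln N\Big)\le Ce^{-t}E .$$

So $E$ is bounded, and the affine length $\int N\,dt/E$ diverges. The past follows by time reversal.

Only the smallness of $W(T)$ was used, and this is an open condition on the data. It also holds for small perturbations of a homogeneous solution on a torus of any size, since $\bar U$ is then an exact solution.

**Result 5.** *Let $p=\rho/3$ and $0<\Lambda<\rho_c$. For all sufficiently large $L$, the data (23) evolve into a spacetime of bounded curvature that is causally geodesically complete to the past and to the future. Every aether line bounces exactly once. The same holds for all admissible data close to these in a high Sobolev norm, and for all admissible data close to a solution of Eq. (10) on a torus.*

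## 3. Discussion and Conclusion

The exotic radiation of Ref. 2 was a prescribed function of time in an isotropic universe. Here it follows from the action (2) with ordinary radiation, and the coexistence parameter is computed from the field equations. For $4/5\le\beta<2$, a single theory is free of ghosts and gradient instabilities around the bounce, has a well posed initial value problem, and is causal on every solution. Its bounce occurs for an open set of data on every closed three-manifold. With radiation and $\Lambda>0$, the resulting universes are causally geodesically complete.

At low density the theory reduces to Einstein-aether theory with $c_1=-c_3=\beta$, $c_4=0$ and $c_2=2(1-\gamma)/3\gamma$. Its preferred frame parameter is $\alpha_1=-4\beta$, which observations restrict to $|\alpha_1|\lesssim10^{-4}$ [24]. The causal range $\beta>1/2$ therefore does not describe the present solar system. For small $\beta$, well-posedness and Results 1, 2, 4 and 5 remain valid, but the aether scalar has a finite superluminal speed near the bounce.

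At linear order this conflict can be removed. Since $F=0$ on the background, Sec. 2.3 is unchanged if $\beta$ depends on $\phi$. The choice $\beta=2\epsilon/(3+\epsilon)$ makes the tensor, vector and aether scalar modes exactly luminal at all times. It gives $\beta=2(1-\gamma)/(4-\gamma)$ at low density, which is small for $\gamma$ near one. Our nonlinear results are proved only for constant $\beta$.

For $\Lambda=0$ we have proved nonlinear persistence only on finite, though arbitrarily long, intervals. We make no claim about large perturbations of short wavelength, which may form shocks or black holes. These cases, and the nonlinear theory with a running coupling, remain open.

## References

1. Y.-F. Cai, T. Qiu, Y.-S. Piao, M. Li and X. Zhang, *JHEP* **10** (2007) 071.
2. C. Swastik, P. K. Suresh and B. Maity, arXiv:1903.04725.
3. A. Ashtekar, T. Pawlowski and P. Singh, *Phys. Rev. D* **74** (2006) 084003.
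4. A. H. Chamseddine and V. Mukhanov, *JCAP* **03** (2017) 009.
5. K. Takahashi and T. Kobayashi, *JCAP* **11** (2017) 038.
6. S. S. Boruah, H. J. Kim, M. Rouben and G. Geshnizjani, *JCAP* **08** (2018) 031.
7. N. Afshordi and K. Giesel, arXiv:2609.35222.
8. A. Casalino, L. Sebastiani and S. Zerbini, arXiv:2003.08204.
9. M. Libanov, S. Mironov and V. Rubakov, *JCAP* **08** (2016) 037; T. Kobayashi, *Phys. Rev. D* **94** (2016) 043511.
10. Y. Cai *et al.*, arXiv:1610.03400; P. Creminelli *et al.*, arXiv:1610.04207.
11. D. A. Dobre *et al.*, *JCAP* **03** (2018) 020.
12. S. Mironov, V. Rubakov and V. Volkova, arXiv:1910.07019.
13. O. S. An *et al.*, arXiv:2501.09985.
14. N. A. Nilsson, arXiv:2611.19402.
15. B. Xue, D. Garfinkle, F. Pretorius and P. J. Steinhardt, arXiv:1308.3044.
16. T. Jacobson and D. Mattingly, *Phys. Rev. D* **64** (2001) 024028. For the vacuum Cauchy problem of the quadratic theory, see O. Sarbach, E. Barausse and J. A. Preciado-López, arXiv:1902.05130.
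17. W. Donnelly and T. Jacobson, *Phys. Rev. D* **82** (2010) 064032.
18. M. E. Taylor, *Partial Differential Equations III* (Springer, 2011), Chap. 16.
19. G. Métivier, *Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems* (Edizioni della Normale, 2008), Chap. 7.
20. J. Rauch, *Trans. Amer. Math. Soc.* **363** (2011) 1161.
21. R. Geroch, arXiv:gr-qc/9602055.
22. H. Ringström, *Invent. Math.* **173** (2008) 123.
23. G. Fournodavlos, I. Rodnianski and J. Speck, *J. Amer. Math. Soc.* **36** (2023) 827.
24. B. Z. Foster and T. Jacobson, *Phys. Rev. D* **73** (2006) 064015; J. Oost, S. Mukohyama and A. Wang, *Phys. Rev. D* **97** (2018) 124023.
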